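\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\tf{\widetilde f}
\def\weak{\rightharpoonup}
\def\weakstar{\overset{*}{\rightharpoonup}}
\def\W{W^{1,p}(\Omega)}
\def\dx{\,dx}
\def\dxy{\,dx\,dy}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of compactness]{A short proof of compactness for integral functionals\\ with local and non-local terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Braides and Dal Maso on the $\Gamma$-compactness and integral representation of sums of a gradient integral and a double integral that may concentrate on the diagonal. The local integrand of the limit is defined directly, as the lower envelope of the densities of all limit energy measures. The lower bound is then built into the definition, and the upper bound follows from one covering argument. No measure criterion or abstract representation theorem is used.
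\end{abstract}

\maketitle

\section{Introduction}
This note concerns the asymptotic behaviour of the energies
\begin{equation}\label{intro1}
\Phi_k(u)=\int_{\Omega\times\Omega} f_k(x,y,u(x),u(y))\dxy+\int_\Omega g_k(x,\nabla u(x))\dx,\qquad u\in\W .
\end{equation}
Under the assumptions recalled in Section \ref{hyp}, Braides and Dal Maso \cite[Theorems 5.1 and 6.1]{BDM} proved that a subsequence $\Gamma$-converges to a functional of the same type,
\begin{equation}\label{intro2}
\Phi(u)=\int_{\Omega\times\Omega} f(x,y,u(x),u(y))\dxy+\int_\Omega g(x,\nabla u(x))\dx,
\end{equation}
and that the same holds for the energies localized on pairs of open sets. The function $f$ is a weak limit of $f_k$. The difficulty is to produce $g$, which accounts both for $g_k$ and for the part of $f_k$ that concentrates on $\{x=y\}$. We give a shorter proof of this theorem under the same hypotheses.

Local limits of concentrating double integrals appear in \cite{BBM}. A general theory for convolution-type energies is developed in \cite{AABPT}, with recent extensions to thin films \cite{AT} and to free-discontinuity problems \cite{BDSTV}. When the double integrals are taken with respect to general measures, a representation like \eqref{intro2} may fail \cite{BDM2}.

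To our knowledge, the only previous proof of the theorem is the original one, which follows the localization method \cite{DM}. There, $\Gamma$-limits are taken on a countable family of open sets and for each width $\delta$ of a strip around the diagonal, after which $\delta$ tends to $0$. The inner regular envelope of the result is shown to be local, lower semicontinuous, invariant under addition of constants, superadditive and subadditive. Subadditivity rests on a fundamental estimate with constant close to $1$, obtained by averaging over many cut-off functions, each of which splits the double integral into nine parts. The De Giorgi--Letta criterion and the representation theorem of Buttazzo and Dal Maso (see \cite[Theorem 20.1]{DM}) then give $g$.

We bypass this construction. First, we let the width of the strip tend slowly to $0$ with $k$, so that the energy outside the strip converges continuously (Section \ref{off}). Integrating out one variable turns the remaining energy into a density $e_k[u]$ on $\Omega$, which obeys three elementary pointwise estimates (Section \ref{diag}). We then consider all limits $(v,\mu)$ of pairs $(v_k,e_k[v_k]\dx)$, and take for $g(x,\cdot)$ the lower envelope of the points $(\nabla v(x),\frac{d\mu}{dx}(x))$. This choice gives the lower bound almost at once. A recovery sequence is built by inserting nearly optimal sequences into small disjoint balls, with one cut-off function for each ball (Section \ref{rep}). The conclusion is Theorem \ref{main}. Only standard measure theory and basic facts on Sobolev spaces are needed.

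Several ingredients are borrowed. Lemma \ref{limf} and the convexity inequality behind Lemma \ref{est}(b) come from \cite[Section 3 and Lemma 5.4]{BDM}, and are proved again here. Differentiating limit energy measures is the idea of the blow-up method \cite{FM}. Covering arguments are used for integral representation in \cite{BFM,AHM}, where, following \cite{DMM}, the integrand is described by local Dirichlet problems. Lemma \ref{kur} is Kuratowski's compactness theorem for sequences of sets \cite{K}, and the use of a dense sequence to define $g$ is modelled on the theory of measurable multifunctions \cite{CV,HU}. The proof of convexity is a variant of the zig-zag argument \cite[Chapter 20]{DM}; compositions with triangle waves also occur in the study of $p$-energy forms \cite{Sa}.

\section{Setting and assumptions}

\subsection{Notation}
Let $\Omega\subset\R^d$, $d\ge1$, be a bounded open set with Lipschitz boundary, and let $\cA$ be the family of its open subsets. We write $|E|$ or $\mathcal L^d(E)$ for the Lebesgue measure, $\Delta$ for the diagonal of $\Omega\times\Omega$, and
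\[
\Delta_\delta:=\{(x,y)\in\Omega\times\Omega:|x-y|<\delta\},\qquad D_\delta:=(\Omega\times\Omega)\setminus\Delta_\delta .
\]
Let $1<p\le q<+\infty$, with $q<dp/(d-p)$ if $p<d$. Unless another space is named, $u_k\weak u$ means weak convergence in $\W$. By Rellich's theorem it implies strong convergence in $L^q(\Omega)$. We fix a bounded extension operator $u\mapsto\bar u$ from $\W$ to $W^{1,p}(\R^d)$. For a function $h(x,y,s,t)$ we set
\[
h[u](x,y):=h(x,y,u(x),u(y)).
\]

The set $\mathcal M^+(\overline\Omega)$ of finite non-negative Borel measures on $\overline\Omega$ is endowed with the weak$^*$ topology given by $C(\overline\Omega)$. It is separable and metrizable, and its bounded sequences have convergent subsequences. Non-negative functions in $L^1(\Omega)$ are regarded as elements of $\mathcal M^+(\overline\Omega)$.

\subsection{Hypotheses}\label{hyp}
The assumptions are those of \cite{BDM}. The functions $f_k\colon\Omega\times\Omega\times\R\times\R\to[0,+\infty)$ and $g_k\colon\Omega\times\R^d\to[0,+\infty)$ are Borel and satisfy the following conditions.

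\medskip\noindent
1. \emph{Bounds away from the diagonal.} For each $\delta>0$ there are $k_\delta\in\mathbb N$, $c_\delta>0$, $\alpha_\delta\in L^1(\Omega)$ and $\beta_\delta\in L^{q/(q-1)}(\Omega)$ such that, for $k\ge k_\delta$, $(x,y)\in D_\delta$ and $s,s',t,t'\in\R$,
\begin{gather}
f_k(x,y,s,t)\le c_\delta(\alpha_\delta(x)+|s|^q)(\alpha_\delta(y)+|t|^q),\label{H1}\\
\begin{split}
&|f_k(x,y,s,t)-f_k(x,y,s',t)|\\
&\qquad\le c_\delta(\alpha_\delta(y)+|t|^q)\bigl(\beta_\delta(x)+(|s|\vee|s'|)^{q-1}\bigr)|s-s'|,
\end{split}\label{H2}\\
\begin{split}
&|f_k(x,y,s,t)-f_k(x,y,s,t')|\\
&\qquad\le c_\delta(\alpha_\delta(x)+|s|^q)\bigl(\beta_\delta(y)+(|t|\vee|t'|)^{q-1}\bigr)|t-t'|.
\end{split}\label{H3}
\end{gather}

\noindent
2. \emph{Bounds near the diagonal.} There are constants $c_\Delta,c_b>0$, non-negative functions $\alpha\in L^1(\Omega)$ and $b_k\in L^1(\Omega\times\Omega)$, and Borel functions $\tf_k(x,y,\tau)\ge0$, convex in $\tau\in\R$, such that, with
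\[
\rho(x,y,s,t):=c_\Delta(\alpha(x)+|s|^q)(\alpha(y)+|t|^q),
\]
we have, for all $k$ and all values of the variables,
\begin{gather}
\frac1{2c_\Delta}\tf_k(x,y,2(s-t))\le f_k(x,y,s,t)\le\tf_k(x,y,s-t)+\rho(x,y,s,t),\label{H4}\\
\tf_k(x,y,\tau)\le b_k(x,y)\frac{|\tau|^p}{|x-y|^p},\qquad\int_\Omega b_k(x,y)\dx\le c_b.\label{H5}
\end{gather}
Moreover, for some bounded densities $b_\Delta$ and $b$,
\begin{equation}\label{H6}
b_k\mathcal L^{2d}\weakstar b_\Delta\mathcal H^d|_\Delta+b\,\mathcal L^{2d}\quad\text{as bounded Radon measures on }\Omega\times\Omega .
\end{equation}

\noindent
3. \emph{Addition of constants.} For each $r\in\R$ there are a non-negative $\alpha_r\in L^1(\Omega\times\Omega)$ and a modulus of continuity $\omega_r$ such that, for all $k,x,y,s,t$,
\begin{equation}\label{H7}
\begin{split}
&|f_k(x,y,s+r,t+r)-f_k(x,y,s,t)|\\
&\qquad\le\alpha_r(x,y)+\omega_r(|x-y|)f_k(x,y,s,t)+\rho(x,y,s,t).
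\end{split}
\end{equation}

\noindent
4. \emph{Growth of the local term.} There are $c_0,c_1>0$ and $a\in L^1(\Omega)$ such that, for all $k,x,\xi$,
\begin{equation}\label{H8}
c_0|\xi|^p\le g_k(x,\xi)\le c_1|\xi|^p+a(x).
\end{equation}

The product structure of $\rho$ shows that
\begin{equation}\label{rho}
u_k\weak u\quad\Longrightarrow\quad\rho[u_k]\to\rho[u]\ \text{ in }L^1(\Omega\times\Omega).
\end{equation}
The letter $C$ denotes constants depending only on $d,p,c_0,c_1,c_b,c_\Delta$.

\subsection{Localized functionals}
For $A,B\in\cA$ and $u\in\W$ let
\[
\Phi_k(u,A,B):=\int_{A\times B}f_k[u]\dxy+\int_{A\cap B}g_k(x,\nabla u)\dx .
\]
We define $\Phi_k^\delta(u,A,B)$ in the same way, with $(A\times B)\cap\Delta_\delta$ in place of $A\times B$.

As in the proofs of \cite{BDM}, $\Gamma$-convergence refers to weakly convergent sequences. Thus $\Psi_k$ $\Gamma$-converges to $\Psi$ if, for each $u\in\W$, we have $\Psi(u)\le\liminf_k\Psi_k(u_k)$ for every $u_k\weak u$, and $\limsup_k\Psi_k(u_k)\le\Psi(u)$ for some $u_k\weak u$. For the functionals \eqref{intro1} this agrees with the definition by weak neighbourhoods. Indeed, on a weak neighbourhood where the means over the components of $\Omega$ are bounded, the sublevel sets of $\Phi_k$ are uniformly bounded by \eqref{H8}, and the weak topology is metrizable on bounded sets.

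\section{Behaviour away from the diagonal}\label{off}
We first identify the non-local integrand of the limit.

\begin{lemma}\label{limf}
There are a subsequence, not relabelled, and a Borel function $f\colon\Omega\times\Omega\times\R\times\R\to[0,+\infty)$ such that, whenever $u_k\weak u$,
\begin{itemize}
\item[(a)] $f_k[u_k]\weak f[u]$ weakly in $L^1(D_\delta)$ for every $\delta>0$;
\item[(b)] $f[u_k]\to f[u]$ strongly in $L^1(\Omega\times\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{H1}, the Dunford--Pettis theorem and a diagonal argument, along a subsequence $f_k(\cdot,\cdot,s,t)$ has a weak limit $f(\cdot,\cdot,s,t)$ in every $L^1(D_\delta)$, for all rational $s,t$. The limits inherit \eqref{H1}--\eqref{H3} almost everywhere. Testing the upper bound for $f_k$ given by \eqref{H4} and \eqref{H5} with non-negative functions in $C_c((\Omega\times\Omega)\setminus\Delta)$, and using \eqref{H6}, we also get
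\begin{equation}\label{growthf}
f(x,y,s,t)\le\|b\|_\infty\frac{|s-t|^p}{|x-y|^p}+\rho(x,y,s,t)\quad\text{for a.e. }(x,y).
\end{equation}
Outside a Borel null set of pairs $(x,y)$, on which we put $f=0$, we can extend $f$ by continuity to all real $s,t$. This preserves the inequalities.

By \eqref{H2}, \eqref{H3} and H\"older's inequality, the maps $v\mapsto f_k[v]$, $k\ge k_\delta$, and $v\mapsto f[v]$ are equi-Lipschitz from bounded subsets of $L^q(\Omega)$ to $L^1(D_\delta)$. If $v$ takes finitely many values, all rational, then $f_k[v]\weak f[v]$ in $L^1(D_\delta)$ by construction. Such functions are dense in $L^q(\Omega)$, and (a) follows.

The Lipschitz property also gives $f[u_k]\to f[u]$ in $L^1(D_\delta)$. For $v\in\W$, \eqref{growthf} and the inequality $\|\bar v(\cdot+z)-\bar v\|_{L^p(\R^d)}\le|z|\,\|\nabla\bar v\|_{L^p(\R^d)}$ yield
\[
\int_{\Delta_\delta}f[v]\le\|b\|_\infty|B_\delta(0)|\,\|\nabla\bar v\|^p_{L^p(\R^d)}+\int_{\Delta_\delta}\rho[v].
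\]
By \eqref{rho}, the right-hand side tends to $0$ with $\delta$, uniformly for $v\in\{u,u_1,u_2,\dots\}$. This proves (b).
\end{proof}

The whole non-local part of the limit is produced outside a slowly shrinking strip.

\begin{proposition}\label{horizon}
There is a sequence $\delta_k\to0^+$ such that
\begin{equation}\label{far}
\lim_{k\to+\infty}\int_{E\cap D_{\delta_k}}f_k[u_k]=\int_Ef[u]<+\infty
\end{equation}
for every Borel set $E\subset\Omega\times\Omega$ and every $u_k\weak u$.
\end{proposition}

\begin{proof}
By Lemma \ref{limf} and the weak sequential compactness of balls in $\W$, for each $n$
\[
\eta_k(n):=\sup_{\|v\|_{\W}\le n}\Bigl|\int_{D_{1/n}}(f_k[v]-f[v])\Bigr|\longrightarrow0\quad\text{as }k\to+\infty .
\]
Choose $n_k\to+\infty$ so slowly that $\eta_k(n_k)\to0$, and set $\delta_k:=1/n_k$. Then Lemma \ref{limf}(b) gives \eqref{far} for $E=\Omega\times\Omega$. For a general $E$, Lemma \ref{limf}(a) gives
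\[
\liminf_{k\to+\infty}\int_{E\cap D_{\delta_k}}f_k[u_k]\ge\sup_{\delta>0}\int_{E\cap D_\delta}f[u]=\int_Ef[u].
\]
The same inequality for the complement of $E$ gives the matching upper bound.
\end{proof}

From now on $\delta_k$ is fixed. Both results remain true along subsequences, since the missing terms of a weakly convergent sequence can be set equal to its limit.

\section{Energy densities near the diagonal}\label{diag}
For $u\in\W$ we define $e_k[u]\colon\Omega\to[0,+\infty]$ by
\[
e_k[u](y):=g_k(y,\nabla u(y))+\int_{\Omega\cap B_{\delta_k}(y)}f_k[u](x,y)\dx .
\]
This density is \emph{coercive}, in that $e_k[u]\ge c_0|\nabla u|^p$. It has \emph{range} $\delta_k$: if $u=v$ a.e.\ in the $\delta_k$-neighbourhood in $\Omega$ of a set $E$, then $e_k[u]=e_k[v]$ a.e.\ in $E$.

Inequalities between densities are meant almost everywhere, and $o(1)$ stands for a sequence of functions tending to $0$ in $L^1(\Omega)$. The next lemma uses only the hypotheses and the fact that $\delta_k\to0$, so it also applies along subsequences.

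\begin{lemma}\label{est}
Let $c_2:=2^d(c_1+c_b)$.
\begin{itemize}
\item[(a)] For every $u\in\W$ there are $w_k\weak u$ with $e_k[w_k]\le a+c_2|\nabla u|^p+o(1)$.
\item[(b)] If $v_k\weak v$, $w_k\weak w$, and $\varphi\colon\R^d\to[0,1]$ is $L$-Lipschitz, then
\[
e_k[\varphi v_k+(1-\varphi)w_k]\le C\bigl(e_k[v_k]+e_k[w_k]+a+L^p|v-w|^p\bigr)+o(1).
\]
\item[(c)] If $v_k\weak v$, $e_k[v_k]$ is bounded in $L^1(\Omega)$, and $r\in\R$, then $e_k[v_k+r]\le e_k[v_k]+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{rho}, $\int_{\Delta_{\delta_k}}\rho[z_k]\to0$ for every weakly convergent sequence $z_k$. Hence all terms containing $\rho$ contribute $o(1)$.

(a) Let $w_k(x)$ be the mean of $\bar u$ on $B_{\delta_k}(x)$, and let $M_k(y)$ be the mean of $|\nabla\bar u|^p$ on $B_{2\delta_k}(y)$. Then $w_k\in C^1(\R^d)$, $w_k\to u$ in $\W$, and $M_k=|\nabla u|^p+o(1)$. By Jensen's inequality $|\nabla w_k|^p\le2^dM_k(y)$ on $B_{\delta_k}(y)$, so that $|w_k(x)-w_k(y)|^p\le2^dM_k(y)|x-y|^p$ for $x$ in this ball. Now \eqref{H4}, \eqref{H5} and \eqref{H8} give $e_k[w_k]\le a+c_2M_k+o(1)$.

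(b) Let $z_k:=\varphi v_k+(1-\varphi)w_k$. The difference $z_k(x)-z_k(y)$ is the convex combination, with weights $\frac{\varphi(x)}2$, $\frac{1-\varphi(x)}2$, $\frac12$, of
\[
2(v_k(x)-v_k(y)),\qquad2(w_k(x)-w_k(y)),\qquad2(\varphi(x)-\varphi(y))(v_k(y)-w_k(y)).
\]
The convexity of $\tf_k$, \eqref{H4} and \eqref{H5} therefore give
\[
f_k[z_k]\le c_\Delta\bigl(f_k[v_k]+f_k[w_k]\bigr)+2^{p-1}L^p\,b_k(x,y)\,|v_k(y)-w_k(y)|^p+\rho[z_k].
\]
We integrate over $x\in\Omega\cap B_{\delta_k}(y)$, using \eqref{H5}, and add the inequality
\[
g_k(y,\nabla z_k)\le a+3^{p-1}c_1\bigl(|\nabla v_k|^p+|\nabla w_k|^p+L^p|v_k-w_k|^p\bigr).
\]
The claim follows from coercivity and from $|v_k-w_k|^p=|v-w|^p+o(1)$.

(c) This follows from \eqref{H7}, since $\int_{\Delta_{\delta_k}}\alpha_r\to0$ and $\sup_{[0,\delta_k]}\omega_r\to0$.
\end{proof}

We now extract our last subsequence. In the separable metrizable space $X:=L^p(\Omega)\times\mathcal M^+(\overline\Omega)$ consider the graphs
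\[
S_k:=\{(v,e_k[v]):v\in\W,\ e_k[v]\in L^1(\Omega)\}.
\]
They are not empty, since $v=0$ is admissible.

\begin{lemma}\label{kur}
There are a subsequence, not relabelled, and a closed set $S\subset X$ with the following properties.
\begin{itemize}
\item[(a)] If $v_k\weak v$ and $e_k[v_k]\weakstar\mu$ along some further subsequence, then $(v,\mu)\in S$.
\item[(b)] If $(v,\mu)\in S$, then $v\in\W$ and there are $v_k\weak v$ with $e_k[v_k]\weakstar\mu$ along the whole sequence.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a bounded metric on $X$. The functions $\dist(\cdot,S_k)$ are uniformly bounded and $1$-Lipschitz. A subsequence converges on a countable dense set, and hence everywhere. Let $S$ be the zero set of the limit. Then $S$ is closed, (a) holds, and each $(v,\mu)\in S$ is the limit in $X$ of points $(v_k,e_k[v_k])\in S_k$. By coercivity $v_k$ is bounded in $\W$, which gives (b).
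\end{proof}

By Lemmas \ref{est}(a) and \ref{kur}(a),
\begin{equation}\label{nonempty}
\text{for each }u\in\W\text{ there is }\mu\le(a+c_2|\nabla u|^p)\mathcal L^d\text{ with }(u,\mu)\in S.
\end{equation}

\section{Integral representation of the local term}\label{rep}
This section is devoted to the following result.

\begin{theorem}\label{local}
There is a Borel function $g\colon\Omega\times\R^d\to[0,+\infty)$, convex in the second variable, with
\begin{equation}\label{growthg}
c_0|\xi|^p\le g(x,\xi)\le a(x)+c_2|\xi|^p,
\end{equation}
such that the following hold for all $u\in\W$ and $U\in\cA$.
\begin{itemize}
\item[(i)] If $u_k\weak u$, then $\displaystyle\int_Ug(x,\nabla u)\dx\le\liminf_{k\to+\infty}\int_Ue_k[u_k]$.
\item[(ii)] There are $u_k\weak u$ such that $e_k[u_k]\le a+c_2|\nabla u|^p+o(1)$ in $\Omega\setminus U$ and
\[
\limsup_{k\to+\infty}\int_Ue_k[u_k]\le\int_Ug(x,\nabla u)\dx .
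\]
\end{itemize}
\end{theorem}

We begin with the definition of $g$. Let $h_\mu$ denote the density of the absolutely continuous part of a measure $\mu$. The set $\{(\nabla v,h_\mu):(v,\mu)\in S\}$ is separable, being a subset of $L^1(\Omega;\R^{d+1})$. Choose $(v^n,\mu^n)\in S$ such that the pairs $(\nabla v^n,h^n)$, with $h^n:=h_{\mu^n}$, are dense in it. We fix finite Borel representatives, with $h^n\ge0$, and set
\begin{equation}\label{defg}
g(x,\xi):=\sup_{j\in\mathbb N}\ \inf_{n\in\mathbb N}\ \bigl(h^n(x)+j\,|\xi-\nabla v^n(x)|\bigr).
\end{equation}
This function is Borel. It is lower semicontinuous in $\xi$, as a supremum of Lipschitz functions.

\begin{lemma}\label{envelope}
For every $(v,\mu)\in S$ we have
\begin{equation}\label{below}
g(x,\nabla v(x))\le h_\mu(x)\quad\text{for a.e. }x\in\Omega .
\end{equation}
For a.e.\ $x\in\Omega$ and every $\xi\in\R^d$, \eqref{growthg} holds and there are indices $n_j$ such that
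\begin{equation}\label{attain}
\nabla v^{n_j}(x)\to\xi,\qquad\limsup_{j\to+\infty}h^{n_j}(x)\le g(x,\xi).
\end{equation}
\end{lemma}

\begin{proof}
By definition $g(x,\nabla v^n(x))\le h^n(x)$. Since $(\nabla v,h_\mu)$ is the a.e.\ limit of a sequence of pairs $(\nabla v^n,h^n)$, lower semicontinuity gives \eqref{below}.

Applying \eqref{nonempty} and \eqref{below} to linear functions, we get the upper bound in \eqref{growthg} for a.e.\ $x$ and all $\xi\in\mathbb Q^d$. It extends to all $\xi$ by lower semicontinuity. Thus $g(x,\xi)$ is finite, and \eqref{attain} follows by choosing $n_j$ with
\[
h^{n_j}(x)+j\,|\xi-\nabla v^{n_j}(x)|\le g(x,\xi)+1/j .
\]
Finally, Lemma \ref{kur}(b), coercivity and the weak lower semicontinuity of weighted $L^p$ norms give $\mu^n\ge c_0|\nabla v^n|^p\mathcal L^d$. Hence $h^n\ge c_0|\nabla v^n|^p$ a.e., and the lower bound in \eqref{growthg} follows from \eqref{attain}.
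\end{proof}

\begin{proposition}[lower bound]\label{lower}
The function $g$ satisfies Theorem {\rm\ref{local}(i)}.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that the lower limit is a finite limit. Let $U'\subset\subset U$ be open, and let $\varphi\in C_c^\infty(U;[0,1])$ equal $1$ near $\overline{U'}$. With $w_k$ given by Lemma \ref{est}(a), put $z_k:=\varphi u_k+(1-\varphi)w_k$, so that $z_k\weak u$.

For large $k$, the density $e_k[z_k]$ equals $e_k[u_k]$ in $U'$ and $e_k[w_k]$ in $\Omega\setminus U$, and it is bounded in $L^1(U)$ by Lemma \ref{est}(b). Hence $e_k[z_k]\weakstar\mu$ along a subsequence, and $(u,\mu)\in S$. By \eqref{below},
\[
\int_{U'}g(x,\nabla u)\dx\le\mu(U')\le\lim_{k\to+\infty}\int_Ue_k[u_k].
\]
It remains to let $U'$ increase to $U$.
\end{proof}

\begin{proposition}[upper bound]\label{upper}
The function $g$ satisfies Theorem {\rm\ref{local}(ii)}.
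\end{proposition}

\begin{proof}
Put $\gamma:=g(\cdot,\nabla u)$ and $H:=a+c_2|\nabla u|^p$. Let $w_k\weak u$ be given by Lemma \ref{est}(a), and fix $\e>0$. We call an open ball $Q\subset\subset U$ \emph{good} if there are $z_k\in\W$, equal to $w_k$ outside a compact subset of $Q$ independent of $k$, such that
\begin{equation}\label{good}
\limsup_{k\to+\infty}\int_Qe_k[z_k]\le\int_Q(\gamma+\e),\qquad\limsup_{k\to+\infty}\int_Q|z_k-u|^p\le\e|Q|.
\end{equation}

\emph{Step 1: for a.e.\ $x_0\in U$, all sufficiently small balls centred at $x_0$ are good.} Let $x_0$ be a point where \eqref{growthg} and \eqref{attain} hold for all $\xi$. By the Lebesgue differentiation theorem we may assume that $x_0$ is a Lebesgue point of $\gamma$, of $H$ and of every $|\nabla v^n-\nabla u|^p$, and that $\mu^n(B_r(x_0))/|B_r(x_0)|\to h^n(x_0)$ as $r\to0$, for every $n$. The same limit then holds for closed balls.

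Fix $t\in(0,1/3)$ and $n$, to be chosen below. By Lemma \ref{kur}(b) there are $v_k\weak v^n$ with $e_k[v_k]\weakstar\mu^n$. Given $Q=B_r(x_0)\subset\subset U$, let $c$ be the mean of $u-v^n$ on $Q$. By Poincar\'e's inequality
\begin{equation}\label{poinc}
\int_Q|v^n+c-u|^p\le Cr^p\int_Q|\nabla v^n-\nabla u|^p .
\end{equation}
Let $\varphi\colon\R^d\to[0,1]$ be $\frac1{tr}$-Lipschitz, equal to $1$ in $B_{(1-2t)r}(x_0)$ and to $0$ outside $B_{(1-t)r}(x_0)$. We set
\[
z_k:=\varphi\,(v_k+c)+(1-\varphi)w_k .
\]
For large $k$, in $B_{(1-3t)r}(x_0)$ we have $e_k[z_k]=e_k[v_k+c]\le e_k[v_k]+o(1)$ by Lemma \ref{est}(c). In the compact shell $R:=\overline Q\setminus B_{(1-3t)r}(x_0)$ we apply Lemma \ref{est}(b), followed by (a) and (c). Since $\limsup_k\int_Ke_k[v_k]\le\mu^n(K)$ for compact sets $K$, using \eqref{poinc} we obtain
\[
\limsup_{k\to+\infty}\int_Qe_k[z_k]\le\mu^n(\overline Q)+C\Bigl(\mu^n(R)+\int_RH+t^{-p}\int_Q|\nabla v^n-\nabla u|^p\Bigr).
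\]
Divide the right-hand side by $|Q|$ and let $r\to0$. As $|R|/|Q|=1-(1-3t)^d\le3dt$, the limit is at most
\begin{equation}\label{density}
h^n(x_0)+Ct\bigl(h^n(x_0)+H(x_0)\bigr)+Ct^{-p}|\nabla v^n(x_0)-\nabla u(x_0)|^p .
\end{equation}
First choose $t$ so that $Ct(\gamma(x_0)+H(x_0))<\e$. Then use \eqref{attain}, with $\xi=\nabla u(x_0)$, to choose $n$ so that \eqref{density} is strictly less than $\gamma(x_0)+\e$. The first inequality in \eqref{good} now holds for all small $r$. So does the second, because $z_k-u\to\varphi\,(v^n+c-u)$ in $L^p(\Omega)$ and the right-hand side of \eqref{poinc} is $O(r^p|Q|)$.

\smallskip
\emph{Step 2: covering.} By Step 1 and Vitali's covering theorem, countably many disjoint good balls cover almost all of $U$. We keep finitely many of them, $Q_1,\dots,Q_N$, so that the integral of $H$ on $U\setminus\bigcup_iQ_i$ is less than $\e$. Let $z^i_k$ be the corresponding sequences, and put
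\[
u_k^\e:=w_k+\sum_{i=1}^N(z_k^i-w_k).
\]
Since the range $\delta_k$ tends to $0$, for large $k$ the density $e_k[u^\e_k]$ equals $e_k[z_k^i]$ in $Q_i$ and $e_k[w_k]$ in $\Omega\setminus\bigcup_iQ_i$. Summing \eqref{good} we get
\[
\limsup_{k\to+\infty}\int_Ue_k[u_k^\e]\le\int_U\gamma+\e(|\Omega|+1),\qquad\limsup_{k\to+\infty}\int_\Omega|u_k^\e-u|^p\le\e|\Omega| .
\]
If $\e_k\to0$ slowly enough, the functions $u_k:=u_k^{\e_k}$ converge to $u$ in $L^p(\Omega)$, satisfy $\limsup_k\int_Ue_k[u_k]\le\int_U\gamma$, and have $e_k[u_k]=e_k[w_k]$ in $\Omega\setminus U$ for large $k$. By coercivity they are bounded in $\W$, so $u_k\weak u$.
\end{proof}

\begin{proposition}[convexity]\label{convex}
For a.e.\ $x\in\Omega$ the function $g(x,\cdot)$ is convex.
\end{proposition}

\begin{proof}
Let $u\in\W$. Proposition \ref{upper} with $U=\Omega$ provides $(u,\mu)\in S$ with $\mu(\overline\Omega)\le\int_\Omega g(x,\nabla u)\dx$. By \eqref{below} this forces $\mu=g(\cdot,\nabla u)\mathcal L^d$. Hence
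\begin{equation}\label{inS}
(u,g(\cdot,\nabla u))\in S\quad\text{for every }u\in\W .
\end{equation}

Given $u,w\in\W$, let $u_j^\pm:=u\pm\dist(w,\frac1j\mathbb Z)$. Then $u_j^\pm\to u$ in $L^p(\Omega)$. By the chain rule $\nabla u_j^\pm=\nabla u\pm\sigma_j\nabla w$ a.e., with $\sigma_j(x)\in\{-1,1\}$; here we use that $\nabla w=0$ a.e.\ on each level set of $w$. Therefore
\[
g(\cdot,\nabla u_j^+)+g(\cdot,\nabla u_j^-)=g(\cdot,\nabla u+\nabla w)+g(\cdot,\nabla u-\nabla w)\quad\text{for every }j.
\]
Along a subsequence the two terms on the left converge to measures $\mu^\pm$. Since $S$ is closed, \eqref{inS} gives $(u,\mu^\pm)\in S$. By \eqref{below},
\[
2g(\cdot,\nabla u)\le h_{\mu^+}+h_{\mu^-}=g(\cdot,\nabla u+\nabla w)+g(\cdot,\nabla u-\nabla w)\quad\text{a.e.}
\]
Taking $u=\frac12(v^n+v^m)$ and $w=\frac12(v^n-v^m)$, we find that for a.e.\ $x$
\[
2g\bigl(x,\tfrac12(\nabla v^n(x)+\nabla v^m(x))\bigr)\le h^n(x)+h^m(x)\quad\text{for all }n,m.
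\]
By \eqref{attain} and lower semicontinuity, $2g(x,\frac12(\xi+\zeta))\le g(x,\xi)+g(x,\zeta)$ for all $\xi,\zeta\in\R^d$. A lower semicontinuous function with this property is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Redefine $g(x,\xi):=c_0|\xi|^p$ for $x$ in a Borel null set containing the exceptional points for \eqref{growthg} and for Proposition \ref{convex}. No integral changes, so Propositions \ref{lower} and \ref{upper} still apply.
\end{proof}

\section{The global result}
We can now put the two parts of the energy together.

\begin{theorem}\label{main}
Under the hypotheses of Section {\rm\ref{hyp}} there are a subsequence and non-negative Borel functions $f$ and $g$, with $g$ convex in the second variable and satisfying \eqref{growthg}, such that $\Phi_k(\cdot,A,B)$ $\Gamma$-converges to
\[
\Phi(u,A,B):=\int_{A\times B}f(x,y,u(x),u(y))\dxy+\int_{A\cap B}g(x,\nabla u(x))\dx
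\]
for all $A,B\in\cA$ with $|B\cap\partial A|=0$. For all $s,t\in\R$ and $\delta>0$, the function $f(\cdot,\cdot,s,t)$ is the weak limit of $f_k(\cdot,\cdot,s,t)$ in $L^1(D_\delta)$.
\end{theorem}

This contains \cite[Theorem 6.1]{BDM}, where $|A\cap\partial B|=0$ is assumed as well. Every pair with $A=B$ is admissible, and $A=B=\Omega$ gives the convergence of \eqref{intro1} to \eqref{intro2}.

\begin{proof}
We take the subsequence of Lemma \ref{kur}, with $f$ and $g$ given by Lemma \ref{limf} and Theorem \ref{local}. The last assertion follows from the construction of $f$ and from \eqref{H2}, \eqref{H3}. We have
\[
\Phi_k(v,A,B)=\int_{(A\times B)\cap D_{\delta_k}}f_k[v]+\Phi_k^{\delta_k}(v,A,B).
\]
By Proposition \ref{horizon} it is enough to show that $\Phi_k^{\delta_k}(\cdot,A,B)$ $\Gamma$-converges to $u\mapsto\int_Ug(x,\nabla u)\dx$, where $U:=A\cap B$.

Let $T_k:=\{y\in B\setminus A:\dist(y,A)<\delta_k\}$, so that $|T_k|\to|B\cap\partial A|=0$. For every open $U'\subset\subset U$, all large $k$ and all $v\in\W$, the definition of $e_k$ gives
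\[
\int_{U'}e_k[v]\le\Phi_k^{\delta_k}(v,A,B)\le\int_Ue_k[v]+\int_{T_k}e_k[v].
\]
The lower bound follows from the first inequality and Theorem \ref{local}(i), letting $U'$ increase to $U$. For the upper bound we insert the sequence of Theorem \ref{local}(ii) in the second inequality. Since $T_k\subset\Omega\setminus U$, we have
\[
\limsup_{k\to+\infty}\int_{T_k}e_k[u_k]\le\lim_{k\to+\infty}\int_{T_k}(a+c_2|\nabla u|^p)=0,
\]
and the proof is complete.
\end{proof}

In \cite{BDM} the term on the diagonal, $\Phi_\Delta(u,A)$, is obtained by letting first $k\to+\infty$ and then $\delta\to0$ in $\Phi_k^\delta(\cdot,A,A)$, and taking the inner regular envelope in $A$. Its representation, \cite[Theorem 5.1]{BDM}, is contained in the following consequence.

\begin{corollary}
Along the same subsequence, for all $A\in\cA$ and $\delta>0$, the functionals $\Phi_k^\delta(\cdot,A,A)$ $\Gamma$-converge to
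\[
u\mapsto\int_{(A\times A)\cap\Delta_\delta}f[u]\dxy+\int_Ag(x,\nabla u)\dx .
\]
As $\delta\to0$ this quantity decreases to $\int_Ag(x,\nabla u)\dx$.
\end{corollary}

\begin{proof}
Subtract from $\Phi_k(\cdot,A,A)$ the integral on $(A\times A)\cap D_\delta$, which converges along every weakly convergent sequence by Lemma \ref{limf}(a). The last assertion holds because $f[u]\in L^1(\Omega\times\Omega)$.
\end{proof}

\end{document}
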